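\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sm}{\smallsetminus}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{add}[thm]{Addendum}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{de}[thm]{Definition}

\title{The signature of a splice via a product of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Degtyarev--Florens--Lecuona formula for the
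multivariate signature of the splice of two colored links in integral homology
spheres. The correction term in this formula is the twisted signature of a
product of two punctured surfaces. The K\"unneth formula splits it into two
factors, and each factor is found from the self-intersection of one cycle on a
pair of pants.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Splicing}, introduced by Eisenbud and Neumann~\cite{EN}, produces a link
$L'\cup L''$ from two links $K'\cup L'$ and $K''\cup L''$ by gluing together the
exteriors of the knots $K'$ and~$K''$. Satellite knots arise in this way, and
their signatures were found by Litherland~\cite{Li}. For a general splice, one
needs the multivariate signature of colored links~\cite{F,CF}. Degtyarev,
Florens, and Lecuona~\cite{DFL1} proved that, outside an exceptional set of
characters, this signature is additive up to a product of two explicit
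functions determined by the linking numbers. In~\cite{DFL2}, they observed
that their argument extends from characters of finite order to all unitary
characters, and they found the extra term that appears in the exceptional case.
Orevkov~\cite{Or} applied the formula to Seifert links and iterated torus links.

Our aim is a simpler proof of this formula, which is Theorem~\ref{t:main}
below. Let $K'$ and $K''$ bound surfaces $\Sigma'$ and~$\Sigma''$, of any
genus, in the $4$-manifolds used to compute the signatures of the two links. We
remove tubular neighborhoods of these surfaces and attach what is left to the
two halves of the boundary of $\Sigma'\times\Sigma''$. The result is bounded by
the splice, and its three pieces give the three terms of the formula. The
correction term is a product because the middle piece is a product.

When $\Sigma'$ and $\Sigma''$ are disks, this $4$-manifold is the one used in
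\cite[Section~4.3]{DFL1} (cf.\ also \cite[Section~5]{DFL2}), and the plan of
cutting it along hypersurfaces with acyclic boundary comes from there; the role
of acyclicity was emphasized earlier by Viro~\cite{Vi}. The proof
in~\cite{DFL1} obtains the disks by surgery, establishes a cabling formula, and
applies Wall's theorem~\cite{Wa} to reduce the problem to generalized Hopf
links. The signature of these links is then a separate computation, which
uses the $C$-complex description of the signature and nullity~\cite{CF}, a
change of coloring, a semicontinuity argument, and the diagonalization of a
family of $mn\times mn$ matrices. None of these steps is needed here. We take
from \cite{DFL1,DFL2} only the definition of the signature, including the fact
that it is well defined. Our tools are Poincar\'e duality, the Mayer--Vietoris
sequence, and the K\"unneth formula. The three general lemmas that we use are
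classical in substance, and we prove each of them.

Section~\ref{s:results} contains the statements, and Section~\ref{s:prel}
contains the three lemmas and the definition of the signature. The splice
formula is proved in Section~\ref{s:proof}. The only explicit computation, on a
pair of pants, is left to Section~\ref{s:surface}.

\section{Principal results}\label{s:results}

\subsection{The set-up}
Manifolds are smooth, compact, and oriented, and corners are smoothed without
mention. A \emph{$\mu$-colored link} is an oriented link in an integral
homology sphere, partitioned into nonempty sublinks,
$L=L_1\cup\ldots\cup L_\mu$. Its \emph{signature} is a function
$\sigma_L\colon\CT^\mu\to\Z$ on the torus $\CT^\mu:=(S^1)^\mu$, see
Definition~\ref{d:sign}. We allow $\mu=0$. By a \emph{$(1,\mu)$-colored link}
$K\cup L$ we mean a $\mu$-colored link~$L$ together with a disjoint oriented
knot~$K$, which has its own color~$0$. Throughout, $*$ stands for either
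$\prime$ or~$\prime\prime$.

\begin{de}[\cite{EN}]
Let $K^*\cup L^*\subset\Ss^*$ be $(1,\mu^*)$-colored links. Glue the exteriors
of $K'$ and $K''$ so that the meridian of each knot is identified with the
preferred longitude of the other. The result is an integral homology
sphere~$\Ss$, and the $(\mu'+\mu'')$-colored link $L:=L'\cup L''\subset\Ss$ is
called the \emph{splice}.
\end{de}

\subsection{The signature formula}
Put $\ind x:=\lfloor x\rfloor-\lfloor-x\rfloor$ for $x\in\R$, and
$\Log e^{2\pi ix}:=x$ for $x\in[0,1)$. For $\lambda\in\Z^\mu$ and
$\omega\in\CT^\mu$, write $\omega^\lambda:=\prod_j\omega_j^{\lambda_j}$ and
define the \emph{defect}
$$
\delta_\lambda(\omega):=\ind\Bigl(\sum_{j=1}^\mu\lambda_j\Log\omega_j\Bigr)
 -\sum_{j=1}^\mu\lambda_j\ind(\Log\omega_j).
$$

\begin{thm}[{\cite[Theorem~2.2]{DFL1}}]\label{t:main}
Let $L$ be the splice of $(1,\mu^*)$-colored links $K^*\cup L^*\subset\Ss^*$,
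and let $\omega^*\in\CT^{\mu^*}$. Put $\lambda^*_j:=\lk(K^*,L^*_j)$ and
$\upsilon^*:=(\omega^*)^{\lambda^*}$. If $(\upsilon',\upsilon'')\ne(1,1)$, then
$$
\sigma_L(\omega',\omega'')=
 \sigma_{K'\cup L'}(\upsilon'',\omega')+
 \sigma_{K''\cup L''}(\upsilon',\omega'')+
 \delta_{\lambda'}(\omega')\,\delta_{\lambda''}(\omega'').
$$
\end{thm}

As in~\cite{DFL2}, the characters need not have finite order. The theorem is
proved in Section~\ref{proof:main}. A few more lines, in
Section~\ref{proof:add}, give the following supplement, which contains
Litherland's formula.

\begin{add}[{\cite[Addendum~2.7]{DFL1}}]\label{add}
If $L'=\varnothing$, then
$\sigma_L(\omega'')=\sigma_{K'}(\upsilon'')+\sigma_{L''}(\omega'')$ for every
$\omega''\in\CT^{\mu''}$, even if $\upsilon''=1$.
\end{add}

\subsection{The generalized Hopf link}
Let $H_{m,n}\subset S^3$ consist of $m$ parallel copies of one component of the
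positive Hopf link and $n$ parallel copies of the other, all colored
differently. Write $\delta:=\delta_{(1,\ldots,1)}$. The next statement is the
computational core of~\cite{DFL1}. We do not use it, but it follows at once
from our lemmas, see Section~\ref{proof:hopf}.

\begin{thm}[{\cite[Theorem~2.10]{DFL1}}]\label{t:hopf}
The signature of $H_{m,n}$ at $(v,u)\in\CT^m\times\CT^n$ equals
$\delta(v)\,\delta(u)$.
\end{thm}

\section{Signatures of manifolds and links}\label{s:prel}

\subsection{Twisted signature and additivity}
A \emph{character} on a space~$Y$ is a homomorphism $\chi\colon H_1(Y)\to S^1$;
its restrictions to subspaces are denoted by the same letter. Let $H^\chi_*(Y)$
be the homology with coefficients in the flat Hermitian line bundle with
holonomy~$\chi$. If $Y$ is connected and $\chi\ne1$, then $H_0^\chi(Y)=0$. A
circle with a nontrivial character is acyclic, and hence so is a torus.

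Let $Y$ be a manifold of dimension~$2n$, where $n=1$ or~$2$. The intersection
form $x\circ y$ on $H_n^\chi(Y)$, taken linear in~$x$, is Hermitian for $n=2$
and skew-Hermitian for $n=1$. We denote by $\sign^\chi Y$ the signature of
$x\circ y$ in the former case and that of $i(x\circ y)$ in the latter. The
superscript is dropped if $\chi=1$.

Let $M\subset Y$ be a properly embedded oriented hypersurface, and let $Y_M$
be $Y$ cut along~$M$. In the Mayer--Vietoris sequence
$$
H_n^\chi(Y_M)\xrightarrow{\ \iota\ }H_n^\chi(Y)\xrightarrow{\ d\ }
H_{n-1}^\chi(M)\xrightarrow{\ e\ }H_{n-1}^\chi(Y_M),
$$
the map $d$ is the intersection with~$M$, and $e$ is the difference of the two
inclusions $M\to Y_M$. The following is a version of Novikov's additivity,
cf.~\cite{Wa}.

\begin{lemma}\label{l:cut}
If $e$ is injective on the image of
$H_{n-1}^\chi(\partial M)\to H_{n-1}^\chi(M)$, then
$\sign^\chi Y=\sign^\chi Y_M$. In particular, this holds if $\partial M$ is
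empty or consists of tori on each of which $\chi\ne1$.
\end{lemma}

\begin{proof}
The image $I$ of $H_n^\chi(M)$ in $V:=H_n^\chi(Y)$ is isotropic, as $M$ can be
pushed off itself. For $x\in H^\chi_n(M)$ and $y\in V$, the number $x\circ y$
is, up to sign, the intersection number of $x$ and $dy$ in~$M$. By Poincar\'e
duality in~$M$, we have $y\in I^\perp$ if and only if $dy$ vanishes in
$H^\chi_{n-1}(M,\partial M)$, i.e., comes from~$\partial M$. Since $e(dy)=0$,
the hypothesis makes this equivalent to $dy=0$. Thus, $I^\perp$ is the image
of~$\iota$. As $\iota$ preserves intersection numbers, $I^\perp$ has signature
$\sign^\chi Y_M$.

On the other hand, $I^\perp$ and $V$ have equal signatures: once the radical is
factored out, $V$ is the orthogonal sum of a hyperbolic space and a complement
of $I$ in~$I^\perp$.
\end{proof}

\subsection{Surfaces and their products}

\begin{lemma}\label{l:product}
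Let $P'$ and $P''$ be connected surfaces with nonempty boundary. For any
character $\chi$ on $P'\times P''$, one has
$\sign^\chi(P'\times P'')=\sign^\chi P'\cdot\sign^\chi P''$.
\end{lemma}

\begin{proof}
Since $H_2^\chi(P^*)=0$, the K\"unneth formula gives
$H_2^\chi(P'\times P'')=H_1^\chi(P')\otimes H_1^\chi(P'')$, and
$$
(x'\times x'')\circ(y'\times y'')=-(x'\circ y')(x''\circ y'')
 =i(x'\circ y')\cdot i(x''\circ y'').
$$
The signature of Hermitian forms is multiplicative under tensor products.
\end{proof}

The function $\ind x-2x$ is odd and has period~$1$. Hence, it defines a
function
$$
\eta\colon S^1\to\R,\qquad \eta(e^{2\pi ix}):=\ind x-2x,
$$
such that $\eta(\bar a)=-\eta(a)$ and $\eta(1)=0$.

\begin{lemma}\label{l:surface}
For any character $\chi$ on a surface~$P$, one has
$\sign^\chi P=\sum_C\eta(\chi(C))$, where $C$ runs over the components of
$\partial P$ with their boundary orientation.
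\end{lemma}

This formula is known: it is a two-dimensional case of the
Atiyah--Patodi--Singer theorem~\cite{APS}, see also \cite{At,KPW}, and in
genus~$0$ it is found in Deligne--Mostow~\cite[\S2]{DM}. An elementary proof,
relying on Lemma~\ref{l:cut} only, is given in Section~\ref{proof:surface}.

\begin{cor}\label{c:defect}
Let $\Sigma$ be a surface with one boundary circle, and let $P$ be obtained
from~$\Sigma$ by removing the interiors of finitely many disjoint disks. Let
$\omega\in\CT^\mu$. Assume that each disk~$D$ has a color~$j$ and a sign
$\varepsilon=\pm1$, and that $\chi$ is a character on~$P$ with
$\chi(\partial D)=\omega_j^{\varepsilon}$. If the signs of the disks of
color~$j$ add up to~$\lambda_j$, then $\sign^\chi P=\delta_\lambda(\omega)$.
\end{cor}

\begin{proof}
We have $\partial P=\partial\Sigma-\sum_D\partial D$, so that
$\chi(\partial\Sigma)=\omega^\lambda$. By Lemma~\ref{l:surface},
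$\sign^\chi P=\eta(\omega^\lambda)-\sum_j\lambda_j\eta(\omega_j)$. Evaluate
$\eta$ using the arguments $x=\sum_j\lambda_j\Log\omega_j$ and
$x=\Log\omega_j$. The linear terms cancel, leaving $\delta_\lambda(\omega)$.
\end{proof}

\subsection{The signature of a link}\label{s:def}
Let $L\subset\Ss$ be a $\mu$-colored link. Consider a connected
$4$-manifold~$N$ with $\partial N=\Ss$ and a union $F=F_1\cup\ldots\cup F_\mu$
of connected properly embedded surfaces in~$N$, with $\partial F_j=L_j$, which
meet only at transverse double points. We call $(N,F)$ a \emph{spanning pair}
for~$L$ if $H_1(N\sm F)$ is the free abelian group on the meridians~$m_j$ of
the surfaces~$F_j$.

By duality, $H_2(N,N\sm F)=H^2(F,\partial F)=\Z^\mu$, and there is an exact
sequence
$$
H_2(N\sm F)\longrightarrow H_2(N)\longrightarrow\Z^\mu\longrightarrow
H_1(N\sm F)\longrightarrow H_1(N)\longrightarrow0.
$$
The second map is given by the intersection numbers with the surfaces~$F_j$,
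and the third one sends the generators to the meridians. Hence, $(N,F)$ is a
spanning pair if and only if
\begin{equation}\label{e:spanning}
H_1(N)=0\quad\text{and}\quad
[F_j,\partial F_j]=0\in H_2(N,\partial N)\ \text{ for all }j.
\end{equation}
Thus, these are the pairs used in~\cite{DFL1}. It also follows that deleting
some of the~$F_j$ gives a spanning pair for the corresponding sublink.

For $\omega\in\CT^\mu$, let $E$ be the \emph{exterior} (the complement in~$N$
of an open regular neighborhood) of the union of those $F_j$ for which
$\omega_j\ne1$. It carries the character $\omega\colon m_j\mapsto\omega_j$, and
we put $\sign^\omega(N,F):=\sign^\omega E$.

\begin{de}[\cite{DFL1,DFL2}]\label{d:sign}
The \emph{signature} of~$L$ is
$\sigma_L(\omega):=\sign^\omega(N,F)-\sign N$, where $(N,F)$ is any spanning
pair for~$L$.
\end{de}

The statement of Theorem~\ref{t:main} presupposes that this definition makes
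sense, i.e., that spanning pairs exist and that all of them give the same
value. See \cite[Section~3]{DFL1} for characters of finite order and
\cite[Section~4]{DFL2} for the general case.

\begin{rmk}
In~\cite{DFL1}, the number $\sign^\omega(N,F)$ is expressed through the
$\omega$-eigenspace in the homology of a finite branched covering. This is the
same number, cf.~\cite{Vi,DFL2}. Indeed, the cells lying over a surface $F_j$
with $\omega_j\ne1$ do not contribute to the eigenspace, and the frontier
of~$E$ in~$N$ is acyclic, being glued along tori from circle bundles with
nontrivial holonomy on the fibers. Hence, the eigenspace is $H_2^\omega(E)$,
and the forms agree up to a positive factor. One may also subtract $\sign E$
instead of $\sign N$, since $H_2(E)\to H_2(N)$ is onto.
\end{rmk}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Deleting a sublink $L^*_j$ with $\omega^*_j=1$ affects neither $\upsilon^*$
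nor any term of the formula. Therefore, in this section we assume that
\emph{all $\omega_j^*\ne1$}. Put $\omega:=(\omega',\omega'')$.

\subsection{A spanning pair for the splice}\label{s:pair}
Take any spanning pair $(N^*,\Sigma^*\cup F^*)$ for $K^*\cup L^*$, where
$\partial\Sigma^*=K^*$. Denote by $m_0^*$ and $m_j^*$ the meridians of
$\Sigma^*$ and~$F_j^*$, and let $Z^*:=\Sigma^*\cap F^*$. Since $\Sigma^*$ is
connected and has boundary, its normal bundle is trivial. Choose a tubular
neighborhood $\Sigma^*\times D^2\subset N^*$, oriented as a product, that meets
$F^*$ in the fibers $Z^*\times D^2$. We use the following notation:
\begin{itemize}
\item $W^*\subset N^*$ is the exterior of $\Sigma^*$;
\item $E^*\subset W^*$ is the exterior of $\Sigma^*\cup F^*$;
\item $P^*$ is $\Sigma^*$ with small open disks about the points of $Z^*$
removed.
\end{itemize}
Thus, $\Sigma^*\times\partial D^2\subset\partial W^*$ and
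$P^*\times\partial D^2\subset\partial E^*$. In the surface $P^*\times1$, the
circle about a point of $\Sigma^*\cap F^*_j$ represents $\pm m_j^*$, according
to the sign of the intersection point.

We compute the class of the curve $K^*\times1$ in $H_1(E^*)$ in two ways. The
surface $P^*\times1$ shows that it is $\sum_j(\Sigma^*\circ F_j^*)\,m_j^*$.
Working in~$\Ss^*$, we get $fm_0^*+\sum_j\lambda_j^*m_j^*$, where
$f:=\lk(K^*\times1,K^*)$. The meridians being a basis, $f=0$. Hence,
$K^*\times1$ is the preferred longitude of~$K^*$, and
\begin{equation}\label{e:longitude}
\Sigma^*\circ F_j^*=\lambda_j^*,\qquad
[K^*\times1]=\sum_{j=1}^{\mu^*}\lambda_j^*m_j^*.
\end{equation}

Now identify the circle $\partial D^2$ with $K''$ in the case of~$N'$, and with
$K'$ in the case of~$N''$, respecting the orientations. Then
$\Sigma'\times\partial D^2$ and $\Sigma''\times\partial D^2$ become the two
halves
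$$
M':=\Sigma'\times K''\quad\text{and}\quad M'':=K'\times\Sigma''
$$
of $\partial(\Sigma'\times\Sigma'')$, and we can form
\begin{align*}
N&:=W'\cup_{M'}(\Sigma'\times\Sigma'')\cup_{M''}W'',\\
F&:=(F'\cap W')\cup(Z'\times\Sigma'')\cup(\Sigma'\times Z'')\cup(F''\cap W'').
\end{align*}
Seen from~$N'$, the fiber $D^2$ has been replaced by~$\Sigma''$; seen
from~$N''$, it has been replaced by~$\Sigma'$. The orientations of the three
pieces agree, because the transposition
$\Sigma''\times\Sigma'\to\Sigma'\times\Sigma''$ preserves orientation.

The boundary of~$N$ consists of the two knot exteriors, glued along
$K'\times K''$ with the meridians and longitudes interchanged. Thus,
$\partial(N,F)=(\Ss,L)$. Each $F'_j$ has had a few disks replaced by copies of
$\pm\Sigma''$, so it remains connected, oriented, and embedded; the same is
true of~$F''_j$. The new intersections are the transverse double points
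$Z'\times Z''$. The exterior of~$F$ is
\begin{equation}\label{e:E}
E=E'\cup_{Q'}(P'\times P'')\cup_{Q''}E'',\qquad
Q':=P'\times K'',\quad Q'':=K'\times P''.
\end{equation}
When cutting along $M^*$ or~$Q^*$, we first push these hypersurfaces slightly
into~$W^*$ to make them disjoint. This changes the pieces only by collars.

\begin{lemma}\label{l:pair}
The pair $(N,F)$ is a spanning pair for~$L$. The character $\omega$ on~$E$
restricts to $(\upsilon'',\omega')$ on~$E'$ and to $(\upsilon',\omega'')$
on~$E''$.
\end{lemma}

\begin{proof}
All spaces in~\eqref{e:E} are connected. By the Mayer--Vietoris sequence,
$H_1(E)$ is the quotient of
$$
H_1(E')\oplus H_1(P')\oplus H_1(P'')\oplus H_1(E'')
$$
by the relations coming from $H_1(Q')=H_1(P')\oplus\Z[K'']$ and
$H_1(Q'')=\Z[K']\oplus H_1(P'')$. The relations from $H_1(P^*)$ equate each
element of this group to its image in $H_1(E^*)$, and so they eliminate the two
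middle summands. By~\eqref{e:longitude}, the two remaining relations then read
$$
m_0'=\sum_{j=1}^{\mu''}\lambda_j''m_j'',\qquad
m_0''=\sum_{j=1}^{\mu'}\lambda_j'm_j'.
$$
They eliminate $m'_0$ and~$m''_0$, leaving the other meridians as a basis, and
they show that $\omega(m_0')=\upsilon''$ and $\omega(m_0'')=\upsilon'$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}\label{proof:main}
We begin with the ordinary signature. The image of $H_1(\partial M^*;\C)$ in
$H_1(M^*;\C)$ is spanned by the meridian~$m_0^*$, which is nonzero in
$H_1(W^*;\C)=\C m_0^*$. Hence, Lemma~\ref{l:cut} allows us to cut both $N$
and~$N^*$ along~$M^*$. The pieces $\Sigma'\times\Sigma''$ and
$\Sigma^*\times D^2$ have signature~$0$ by Lemmas~\ref{l:product}
and~\ref{l:surface}, so that
\begin{equation}\label{e:ordinary}
\sign N=\sign W'+\sign W''=\sign N'+\sign N''.
\end{equation}

Next, consider the twisted signature. The boundary of~$Q^*$ consists of tori.
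One of them is $K'\times K''$, whose factors are sent by~$\omega$ to
$\upsilon'$ and~$\upsilon''$. Each of the others contains a meridian~$m_j^*$,
$j\ge1$. Since $(\upsilon',\upsilon'')\ne(1,1)$ and $\omega_j^*\ne1$, the
character is nontrivial on all these tori, and Lemma~\ref{l:cut} gives
\begin{equation}\label{e:twisted}
\sign^\omega(N,F)=\sign^\omega E'+\sign^\omega E''+\sign^\omega(P'\times P'').
\end{equation}
The first two terms are
\begin{equation}\label{e:sides}
\sign^\omega E'=\sign^{(\upsilon'',\omega')}(N',\Sigma'\cup F'),\qquad
\sign^\omega E''=\sign^{(\upsilon',\omega'')}(N'',\Sigma''\cup F'').
\end{equation}
Indeed, if $\upsilon''\ne1$, the first equality holds by Lemma~\ref{l:pair}
and the definition. If $\upsilon''=1$, its right-hand side is the twisted
signature of $E'\cup_{Q'}(P'\times D^2)$. We may again cut along~$Q'$, and the
piece $P'\times D^2$ has no second homology. The second equality is symmetric
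to the first.

By Lemma~\ref{l:product}, Corollary~\ref{c:defect}, and~\eqref{e:longitude},
the last term in~\eqref{e:twisted} is
$$
\sign^\omega(P'\times P'')=\sign^\omega P'\cdot\sign^\omega P''
 =\delta_{\lambda'}(\omega')\,\delta_{\lambda''}(\omega'').
$$
Subtracting \eqref{e:ordinary} from~\eqref{e:twisted}, we obtain the theorem.
\qed

\subsection{Proof of Addendum~\ref{add}}\label{proof:add}
If $L'=\varnothing$, then $\upsilon'=1$ and $\delta_{\lambda'}=0$, so the
statement is the formula of Theorem~\ref{t:main}. We only have to justify the
cuts made in \eqref{e:twisted} and~\eqref{e:sides} when $\upsilon''=1$. If
$L''$ is also empty, all terms vanish. Otherwise, we may assume that
$Z''\ne\varnothing$, as a finger move of $F_1''$ through~$\Sigma''$
preserves~\eqref{e:spanning}.

The character is trivial on $E'=W'$, so the cuts along $Q'=M'$ are justified
as in~\eqref{e:ordinary}. We make them first. Since the character is trivial
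on~$\Sigma'$ and $H_0^\omega(P'')=0$, the K\"unneth formula shows that
$H_1^\omega(Q'')=H_1^\omega(P'')$ maps isomorphically to both
$H_1^\omega(\Sigma'\times P'')$ and $H_1^\omega(D^2\times P'')$. Thus,
Lemma~\ref{l:cut} applies to the cuts along~$Q''$ as well.
\qed

\section{The signature of a surface}\label{s:surface}

\subsection{Proof of Lemma~\ref{l:surface}}\label{proof:surface}
Cutting $P$ along a circle changes neither side of the formula: the left-hand
side by Lemma~\ref{l:cut}, and the right-hand side because
$\eta(a)+\eta(\bar a)=0$. Thus, it suffices to treat disks, annuli, and pairs
of pants. For a disk or an annulus, both sides vanish. If $\chi$ is trivial on
a boundary circle of a pair of pants, then the latter, with its character, is
obtained by cutting a disk out of an annulus, and both sides vanish again.

There remains a pair of pants~$P$ whose boundary circles $A$, $B$, $C$ have
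holonomies
$$
a=e^{2\pi i\alpha},\quad b=e^{2\pi i\beta},\quad(ab)^{-1},
\qquad\text{where }\alpha,\beta\in(0,1),\ \alpha+\beta\ne1.
$$
The right-hand side of the formula is
$\eta(a)+\eta(b)-\eta(ab)=2-\ind(\alpha+\beta)$. It equals $1$ if
$\alpha+\beta<1$ and $-1$ if $\alpha+\beta>1$.

Since $H_0^\chi(P)=H_2^\chi(P)=0$ and $P$ has Euler characteristic~$-1$, the
space $H_1^\chi(P)$ is one-dimensional. We evaluate the form on the regularized
arc familiar from the theory of hypergeometric integrals, cf.~\cite{KY}. Let
$\gamma$ be a properly embedded arc from $p\in A$ to $q\in B$, equipped with a
flat unit section. Regard $A$ and~$B$ as paths starting at $p$ and~$q$, and
continue the section along them. As twisted chains, they satisfy
$\partial\gamma=q-p$, $\partial A=(a-1)p$, and $\partial B=(b-1)q$. Hence,
$$
z:=\gamma+\frac{A}{a-1}-\frac{B}{b-1}
$$
is a cycle. Modulo $\partial P$, it is homologous to a parallel copy
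$\gamma_+$ of~$\gamma$, so that $z\circ z=z\circ\gamma_+$.

Draw a neighborhood of~$\gamma$ as a rectangle, with $\gamma$ running upwards
and $\gamma_+$ to its right. Then $A$ runs along the bottom from left to right,
and $B$ runs along the top from right to left. Once $z$ is pushed into the
interior of~$P$, it meets $\gamma_+$ twice. One point is at the beginning
of~$A$; it has sign~$+1$, and the two sections agree there. The other is at the
end of~$B$; it has sign~$-1$, and the section on~$B$ has acquired the
factor~$b$. Therefore,
$$
i(z\circ z)=i\Bigl(\frac1{a-1}+\frac b{b-1}\Bigr)
 =\frac{i(ab-1)}{(a-1)(b-1)}
 =\frac{\sin\pi(\alpha+\beta)}{2\sin\pi\alpha\,\sin\pi\beta}.
$$
This number is positive if $\alpha+\beta<1$ and negative if $\alpha+\beta>1$,
as required.
\qed

\subsection{Proof of Theorem~\ref{t:hopf}}\label{proof:hopf}
As before, we may assume that no coordinate of $v$ or~$u$ equals~$1$. Choose
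sets $Z'$ and $Z''$ of $m$ and $n$ interior points of~$D^2$. The ball
$D^2\times D^2$ and the disks $(Z'\times D^2)\cup(D^2\times Z'')$ form a
spanning pair for~$H_{m,n}$. The ball has signature~$0$, and the exterior of
the disks is the product of a disk with $m$ holes and a disk with $n$ holes. By
Lemma~\ref{l:product} and Corollary~\ref{c:defect}, its twisted signature is
$\delta(v)\,\delta(u)$.
\qed

\end{document}
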